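\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\O{\mathcal O}
\def\D{\mathbf D}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\bh{\mathbf h}
\def\bq{\mathbf q}
\def\be{\mathbf e}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\def\bU{\mathbf U}
\def\bF{\mathbf F}
\def\bG{\mathbf G}
\def\bxi{\boldsymbol \xi}
\def\bet{\boldsymbol \eta}
\def\bpsi{\boldsymbol \psi}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\dist{\mathrm{dist}\,}

\begin{document}

\title[Two-parameter estimates in homogenization]
{Two-parameter error estimates \\ in elliptic homogenization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_\eps$ be the strongly elliptic operator $b(\D)^* g(\bx/\eps) b(\D)$ in a bounded
$C^{1,1}$ domain, with the Dirichlet or Neumann condition and with a bounded measurable periodic matrix $g$.
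Suslina approximated $(\A_\eps-\zeta I)^{-1}$ in the $(L_2\to L_2)$- and $(L_2\to H^1)$-norms,
with errors controlled in terms of both $\eps$ and $\zeta$.
We give a short proof of these estimates, the same for the two boundary conditions.
It rests on one inequality for the residual at a negative value of $\zeta$.
Tested with the error, this inequality gives the $H^1$-estimate; tested with the solution itself,
it gives the $L_2$-estimate. One resolvent identity then yields all complex $\zeta$.
No whole-space theory, boundary layer problem, flux corrector, or dual problem is needed.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about operator error estimates in periodic homogenization.
General accounts of the subject can be found in the survey [ZhPas2] and the book [Sh].

\smallskip\noindent\textbf{0.1. The class of operators.}
Let $\O\subset\R^d$ be a bounded domain of class $C^{1,1}$.
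By $\A_\eps$ we denote the selfadjoint realization in $L_2(\O;\C^n)$ of
$b(\D)^*g(\bx/\eps)b(\D)$, with either the Dirichlet or the Neumann condition.
Here $b(\D)$ is a first order operator with constant coefficients, and the periodic matrix $g$
is bounded and uniformly positive. No smoothness of $g$ is required.
The effective operator $\A^0$ has the same form and the same type of boundary condition,
with a constant matrix $g^0$ in place of $g(\bx/\eps)$.

\smallskip\noindent\textbf{0.2. A survey of earlier results.}
Order-sharp approximations of the resolvent in $\R^d$ are due to Birman and Suslina [BSu1,2].
Zhikov and Pastukhova [ZhPas1] obtained such estimates by means of the Steklov smoothing,
and also treated bounded domains.
The sharp $O(\eps)$ bound in $L_2(\O)$ was proved by Griso [Gr] for scalar equations with measurable coefficients,
and by Suslina [Su1,2] for the systems considered here; see also [KeLiS].

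The dependence on the spectral parameter was found by Suslina in [Su3].
For $\zeta=|\zeta|e^{i\varphi}$, $0<\varphi<2\pi$, let $c(\varphi)=|\zeta|/\dist(\zeta,\R_+)$.
Thus $c(\varphi)=|\sin\varphi|^{-1}$ if $\mathrm{Re}\,\zeta>0$, and $c(\varphi)=1$ otherwise.
The main theorems of [Su3] (Theorems 4.2, 4.3, 10.1, and 10.2) state that, for $|\zeta|\ge1$ and small $\eps$,
$$
\|(\A_\eps-\zeta I)^{-1}-(\A^0-\zeta I)^{-1}\|_{L_2\to L_2}
\le C c(\varphi)^5(|\zeta|^{-1/2}\eps+\eps^2),
\eqno(0.1)
$$
$$
\begin{aligned}
&\|(\A_\eps-\zeta I)^{-1}-(\A^0-\zeta I)^{-1}-\eps K(\eps;\zeta)\|_{L_2\to H^1}
\cr
&\qquad\le C\bigl(c(\varphi)^2|\zeta|^{-1/4}\eps^{1/2}+c(\varphi)^4\eps\bigr),
\end{aligned}
\eqno(0.2)
$$
and that the flux is approximated with the same error as in (0.2). The corrector $K(\eps;\zeta)$ is defined in \S 1.
The proof uses the results in $\R^d$, a boundary layer problem for each boundary condition, and duality.
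It was extended to operators with lower order terms in [MSu] and [Su4].
In [MSu] the term $\eps^2$ is absent from (0.1), and the dependence on $\varphi$ is improved.

For a fixed spectral parameter, the simplest argument known to us is that of Shen and Zhuge [ShZ];
see also [Sh, Chapter 3]. It avoids the whole-space results and the boundary layer problems.
The residual is estimated with the help of a skew-symmetric potential (the flux corrector).
Then a dual problem is introduced, and its solution is approximated in turn.
Senik [Se1,3] treats locally periodic operators through an operator identity with an interior and a boundary part,
and in [Se2] he follows the dependence on $\zeta$ for the Dirichlet problem.
Wang [W] gave a short proof of (0.1), with the factor $c(\varphi)^2$,
for the Dirichlet problem with H\"older continuous coefficients.

\smallskip\noindent\textbf{0.3. Main result.}
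We prove (0.1), (0.2), and the flux estimate under the assumptions of [Su3] and with the same corrector.
The argument works for all $\eps>0$ and gives the somewhat smaller right-hand sides
$$
Cc(\varphi)^2|\zeta|^{-1/2}\eps
\qquad\text{and}\qquad
C\bigl(c(\varphi)|\zeta|^{-1/4}\eps^{1/2}+c(\varphi)^2\eps\bigr);
$$
see Theorem 1.1. Our aim is the proof rather than these refinements.
No homogenization theorem is quoted. Apart from basic facts about Sobolev spaces, we use two classical results
on operators with \emph{constant} coefficients, which [Su3] also takes from the literature:
coercivity (1.2) and $H^2$-regularity (1.5).

\smallskip\noindent\textbf{0.4. The method.}
As in [ShZ], we bound the residual of a first order approximation by an interior term and a term which
involves the test function only near $\partial\O$ (Lemma 3.2).
As in [Sh], the cut-off function is placed under the smoothing operator.
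Three things make the proof shorter.

1) All analysis is done at the point $-|\zeta|$, where the problem is an ordinary coercive one.
One identity at the end transfers both estimates to $\zeta$. It is a variant of the resolvent identities
in [Su3, \S\S 2, 8].

2) At this point the difference of the resolvents is selfadjoint, so it suffices to bound its quadratic form.
Up to a small term, that form is the residual evaluated on the solution itself.
Hence no second problem has to be solved or approximated.
This is the symmetric case of the Aubin--Nitsche argument, familiar from the Ritz method,
where the energy converges at twice the order of the solution.

3) The flux corrector is replaced by the Poincar\'e inequality on one cell.
In $\R^d$ this device belongs to Zhikov and Pastukhova; see [Pas, Lemmas 4.1, 4.2 and \S 5.1].
We write their inequalities cell by cell. In this form they give the interior and the boundary terms
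at once, for both boundary conditions.

The individual tools are therefore known. What we offer is the way they are combined.

\smallskip\noindent\textbf{0.5. Plan of the paper.}
The theorem is stated in \S 1. Two elementary lemmas are proved in \S 2.
Negative $\zeta$ are treated in \S 3, and complex $\zeta$ in \S 4.

\smallskip\noindent\textbf{0.6. Notation.}
We write $\D=(D_1,\dots,D_d)=-i\nabla$ and $\R_+=[0,\infty)$.
The norm and the inner product in $L_2(E)$ are $\|\cdot\|_E$ and $(\cdot,\cdot)_E$;
the inner product in $\C^n$ is $\langle\cdot,\cdot\rangle$.
For a periodic function $\phi$ we put $\phi^\eps(\bx)=\phi(\bx/\eps)$.
The indicator of a set $E$ is $1_E$, and $(\partial\O)_t=\{\bx\in\R^d:\dist(\bx,\partial\O)<t\}$.

\section*{\S 1. The Dirichlet and Neumann problems. The main theorem}

\noindent\textbf{1.1. The operator $\A_\eps$.}
Let $\Gamma\subset\R^d$ be a lattice with basis $\mathbf a_1,\dots,\mathbf a_d$ and cell
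$\Omega=\{\sum_j\tau_j\mathbf a_j:|\tau_j|<1/2\}$. Put $r_1=\frac12\mathrm{diam}\,\Omega$.
Then $\Omega=-\Omega$, and $|\bz|\le r_1$ for $\bz\in\Omega$.
Let $g$ be a measurable $\Gamma$-periodic Hermitian $(m\times m)$-matrix with $g>0$ and $g,g^{-1}\in L_\infty$.
Let $b(\D)=\sum_{l=1}^d b_lD_l$, where the $b_l$ are constant $(m\times n)$-matrices, $m\ge n$, and
$$
\alpha_0\mathbf 1_n\le b(\boldsymbol\theta)^*b(\boldsymbol\theta)\le\alpha_1\mathbf 1_n,
\quad \boldsymbol\theta\in\mathbb S^{d-1},\qquad 0<\alpha_0\le\alpha_1<\infty .
\eqno(1.1)
$$

For the Dirichlet problem put $V=H^1_0(\O;\C^n)$.
For the Neumann problem put $V=H^1(\O;\C^n)$ and assume, as in [Su3], that
$\mathrm{rank}\,b(\bxi)=n$ for all $0\ne\bxi\in\C^d$.
In both cases there are $k_1>0$ and $k_2\ge0$ such that
$$
k_1\|\D\bu\|_\O^2\le\|b(\D)\bu\|_\O^2+k_2\|\bu\|_\O^2,\quad \bu\in V.
\eqno(1.2)
$$
For $H^1_0$ the Fourier transformation gives this with $k_1=\alpha_0$ and $k_2=0$.
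For $H^1$ it is the theorem of Ne\v cas [Ne, \S 3.7, Theorem 7.8].
So the form $(g^\eps b(\D)\bu,b(\D)\bu)_\O$, $\bu\in V$, is closed and nonnegative.
It defines the operator $\A_\eps$ in $L_2(\O;\C^n)$.

Fix a linear extension operator $P_\O$ that is bounded from $H^s(\O)$ to $H^s(\R^d)$ for $s=1,2$
(see [St, Chapter VI]); its norms are regarded as characteristics of $\O$.
From now on, $C$ denotes constants that depend only on
$d$, $m$, $\alpha_0$, $\alpha_1$, $\|g\|_{L_\infty}$, $\|g^{-1}\|_{L_\infty}$, $k_1$, $k_2$, $\Gamma$, and $\O$.

\smallskip\noindent\textbf{1.2. The effective operator.}
Let the $(n\times m)$-matrix $\Lambda\in H^1_{\rm loc}(\R^d)$ be the $\Gamma$-periodic solution with zero mean
of the equation $b(\D)^*g\,(b(\D)\Lambda+\mathbf 1_m)=0$.
Testing this equation with $\Lambda$, and using (1.1) and Fourier series, we get $\|\Lambda\|_{H^1(\Omega)}\le C$. Put
$$
\wt g=g\,(b(\D)\Lambda+\mathbf 1_m),\qquad g^0=|\Omega|^{-1}\int_\Omega\wt g\,d\bx,\qquad f=\wt g-g^0 .
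\eqno(1.3)
$$
Then
$$
b(\D)^*f=0\ \text{ in }\R^d,\qquad \int_\Omega f\,d\bx=0,\qquad \|f\|_\Omega\le C.
\eqno(1.4)
$$
For $\bxi\in\C^m$, the number $\langle g^0\bxi,\bxi\rangle$ is the minimum, over periodic $\bpsi$,
of the mean value of $\langle g(\bxi+b(\D)\bpsi),\bxi+b(\D)\bpsi\rangle$.
Since $b(\D)\bpsi$ has zero mean, $g^0$ is Hermitian and
$\|g^{-1}\|_{L_\infty}^{-1}\mathbf 1_m\le g^0\le\|g\|_{L_\infty}\mathbf 1_m$.
The operator $\A^0$ is defined by the form $(g^0b(\D)\bu,b(\D)\bu)_\O$, $\bu\in V$.
Its coefficients are constant, its form is coercive on $V$, and $\partial\O\in C^{1,1}$.
Therefore $\mathrm{Dom}\,\A^0\subset H^2(\O;\C^n)$ and
$$
\|\bu\|_{H^2(\O)}\le C\|(\A^0+I)\bu\|_\O,\quad \bu\in\mathrm{Dom}\,\A^0;
\eqno(1.5)
$$
see [McL, Chapter 4, in particular Theorem 4.18].

\smallskip\noindent\textbf{1.3. The result.}
The Steklov smoothing operator and the corrector are
$$
(S_\eps\bq)(\bx)=|\Omega|^{-1}\int_\Omega\bq(\bx-\eps\bz)\,d\bz,
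\qquad
K(\eps;\zeta)\bF=\bigl(\Lambda^\eps S_\eps b(\D)P_\O(\A^0-\zeta I)^{-1}\bF\bigr)\big|_\O .
$$

\smallskip\noindent\textbf{Theorem 1.1.}
\textit{Let $\zeta=|\zeta|e^{i\varphi}\in\C\setminus\R_+$, $|\zeta|\ge1$, and $\bF\in L_2(\O;\C^n)$. Put
$\bu_\eps=(\A_\eps-\zeta I)^{-1}\bF$ and $\bu_0=(\A^0-\zeta I)^{-1}\bF$.
For either boundary condition and every $\eps>0$,}
$$
\|\bu_\eps-\bu_0\|_\O\le Cc(\varphi)^2|\zeta|^{-1/2}\eps\,\|\bF\|_\O,
\eqno(1.6)
$$
$$
\|\bu_\eps-\bu_0-\eps K(\eps;\zeta)\bF\|_{H^1(\O)}
\le C\bigl(c(\varphi)|\zeta|^{-1/4}\eps^{1/2}+c(\varphi)^2\eps\bigr)\|\bF\|_\O,
\eqno(1.7)
$$
$$
\|g^\eps b(\D)\bu_\eps-\wt g^{\,\eps}S_\eps b(\D)P_\O\bu_0\|_\O
\le C\bigl(c(\varphi)|\zeta|^{-1/4}\eps^{1/2}+c(\varphi)^2\eps\bigr)\|\bF\|_\O .
\eqno(1.8)
$$

\smallskip
Since $c(\varphi)\ge1$, this contains Theorems 4.2, 4.3, 10.1, and 10.2 of [Su3].

\section*{\S 2. Auxiliary statements}

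\noindent\textbf{2.1. Averaging over cells.}
For $\bxi\in L_2(\R^d)$, let $M\bxi=(S_\eps|\bxi|^2)^{1/2}$.
Thus $(M\bxi)(\by)$ is the quadratic mean of $\bxi$ over the cell $\by+\eps\Omega$.
A function given only on $\O$ is extended by zero before $M$ is applied.
For a measurable set $E\subset\R^d$ put $E^+=E+\eps\Omega$.
If $\bxi$ vanishes outside $E$, then $M\bxi$ vanishes outside $E^+$. By the Fubini theorem, for any $\bxi$,
$$
\|M\bxi\|_E\le\|\bxi\|_{E^+}.
\eqno(2.1)
$$

\smallskip\noindent\textbf{Lemma 2.1.}
\textit{Let $\phi$ be a $\Gamma$-periodic matrix with $|\phi|_*:=|\Omega|^{-1/2}\|\phi\|_\Omega<\infty$,
and let $\bq\in L_2(\R^d)$.}

\noindent $1^\circ$. \textit{For $\bxi\in L_2(\R^d)$ and measurable $E\subset\R^d$,}
$$
|(\phi^\eps S_\eps\bq,\bxi)_{\R^d}|\le|\phi|_*\int_{\R^d}|\bq|\,M\bxi\,d\by,
\qquad
\|\phi^\eps S_\eps\bq\|_E\le|\phi|_*\|\bq\|_{E^+}.
$$

\noindent $2^\circ$. \textit{If $\phi$ has zero mean, and $\by+\eps\Omega\subset\O$ for all $\by\in\mathrm{supp}\,\bq$, then}
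$$
|(\phi^\eps S_\eps\bq,\bet)_\O|\le C\eps|\phi|_*\int_{\R^d}|\bq|\,M(\D\bet)\,d\by,\quad\bet\in H^1(\O).
$$

\noindent $3^\circ$. \textit{If $\bq\in H^1(\R^d)$, then $\|\bq-S_\eps\bq\|_{\R^d}\le\eps r_1\|\D\bq\|_{\R^d}$.}

\smallskip\noindent\textbf{Proof.}
Changing the order of integration, we have
$$
(\phi^\eps S_\eps\bq,\bxi)_{\R^d}
=\int_{\R^d}\Bigl(\frac1{|\eps\Omega|}\int_{\by+\eps\Omega}
\langle\phi^\eps(\bx)\bq(\by),\bxi(\bx)\rangle\,d\bx\Bigr)d\by .
\eqno(2.2)
$$
The quadratic mean of $\phi^\eps$ over every cell $\by+\eps\Omega$ equals $|\phi|_*$.
So the Cauchy inequality on the cell gives the first bound in $1^\circ$, and also shows that the integral converges absolutely.
The second bound follows by taking $\bxi$ equal to zero outside $E$ and using (2.1).

In case $2^\circ$, take $\bxi=\bet$ in (2.2). The mean of $\phi^\eps$ over each cell is zero, so
in the inner integral we may subtract from $\bet$ its mean over $\by+\eps\Omega$.
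By the Poincar\'e inequality, the difference has quadratic mean at most $C\eps M(\D\bet)(\by)$ over this cell.

For $3^\circ$, average the bound
$\|\bq-\bq(\cdot-\eps\bz)\|_{\R^d}\le\eps|\bz|\,\|\D\bq\|_{\R^d}$ over $\bz\in\Omega$. $\bullet$

\smallskip
For $\bq\in H^1(\R^d;\C^m)$ put $T\bq=\eps\Lambda^\eps S_\eps\bq$.
The function $S_\eps\bq$ is bounded and Lipschitz, and $D_lS_\eps\bq=S_\eps D_l\bq$. Hence
$D_lT\bq=(D_l\Lambda)^\eps S_\eps\bq+\eps\Lambda^\eps S_\eps D_l\bq$. By Lemma 2.1($1^\circ$) and (1.3),
$$
\|T\bq\|_{\R^d}\le C\eps\|\bq\|_{\R^d},\qquad
\|\D T\bq\|_E\le C\bigl(\|\bq\|_{E^+}+\eps\|\D\bq\|_{E^+}\bigr),
\eqno(2.3)
$$
$$
g^\eps b(\D)T\bq=(\wt g^{\,\eps}-g^\eps)S_\eps\bq+\eps\sum_{l=1}^d g^\eps b_l\Lambda^\eps S_\eps D_l\bq .
\eqno(2.4)
$$

\smallskip\noindent\textbf{2.2. The boundary strip.}
The next inequality is standard (cf. [Su3, Lemma 3.3]).

\smallskip\noindent\textbf{Lemma 2.2.}
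\textit{For $q\in H^1(\R^d)$ and all $t>0$ we have}
$\|q\|^2_{(\partial\O)_t}\le Ct\|q\|_{\R^d}\|\D q\|_{\R^d}$.

\smallskip\noindent\textbf{Proof.}
The boundary is covered by finitely many sets each of which, in suitable orthonormal coordinates,
is the graph $x_d=\gamma(\bx')$ of a Lipschitz function on $\R^{d-1}$.
The $t$-neighborhood of such a graph lies in the strip $|x_d-\gamma(\bx')|<Ct$.
For $q\in C_0^\infty(\R^d)$ we have
$|q(\bx',x_d)|^2\le2\int_\R|q(\bx',s)|\,|\partial_sq(\bx',s)|\,ds$.
Integrate this over the strip, apply the Cauchy inequality, and use density. $\bullet$

\section*{\S 3. Negative values of the spectral parameter}

\noindent\textbf{Proposition 3.1.}
\textit{Let $\mu\ge1$, $\eps>0$, and $\bF\in L_2(\O;\C^n)$. Put}
$$
\bU=(\A_\eps+\mu^2I)^{-1}\bF,\quad \bu=(\A^0+\mu^2I)^{-1}\bF,\quad
\bh=b(\D)P_\O\bu,\quad \delta=(\eps/\mu)^{1/2}.
$$
\textit{Then}
$$
\|\bU-\bu-T\bh\|_{H^1(\O)}\le C(\delta+\eps)\|\bF\|_\O,
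\eqno(3.1)
$$
$$
\|\bU-\bu\|_\O\le C\delta^2\|\bF\|_\O .
\eqno(3.2)
$$

\smallskip
The proof takes up this section. We assume that $\|\bF\|_\O=1$.

\smallskip\noindent\textbf{3.1. The first order approximation.}
On $V$ we use the inner product
$$
[\bv,\bet]=(g^\eps b(\D)\bv,b(\D)\bet)_\O+\mu^2(\bv,\bet)_\O
$$
and the corresponding norm $\|\cdot\|_\mu$. From (1.2) and the identity $\|\bU\|_\mu^2=(\bF,\bU)_\O$ we get
$$
\|\D\bet\|_\O+\mu\|\bet\|_\O\le C\|\bet\|_\mu\ \ \text{for }\bet\in V,
\qquad
\|\bU\|_\mu\le\mu^{-1}\|\bF\|_\O .
\eqno(3.3)
$$
In the same way $\|\bu\|_{H^1(\O)}\le C\mu^{-1}$. By (1.5), $\|\bu\|_{H^2(\O)}\le C$.
Put
$$
\rho=\eps r_1,\qquad \Sigma_j=(\partial\O)_{j\rho},\qquad B=\O\cap\Sigma_4 .
$$
Note that $\Sigma_j^+\subset\Sigma_{j+1}$. The bounds for $\bu$, and Lemma 2.2 applied to $\D P_\O\bu$, give
$$
\|\bh\|_{\R^d}\le C\mu^{-1},\qquad \|\D\bh\|_{\R^d}\le C,\qquad
\|\bh\|_{\Sigma_5}+\|\D\bu\|_B\le C\delta .
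\eqno(3.4)
$$

Define
$$
\theta(\bx)=\min\bigl\{1,\ \bigl(\rho^{-1}\dist(\bx,\R^d\setminus\O)-2\bigr)_+\bigr\},\qquad \bw=\theta\bh .
$$
The support of $\bw$ lies in $\O\setminus\Sigma_2$. So $S_\eps\bw$ has compact support in $\O$, and $T\bw\in V$
for both boundary conditions. Also $\eps|\nabla\theta|\le C$, and $\theta=1$ on $\O^+\setminus\Sigma_3$. Hence
$$
|\bh-\bw|+\eps|\D\bw|\le C\bigl(\eps|\D\bh|+1_{\Sigma_3}|\bh|\bigr)\quad\text{a.e. on }\O^+ .
\eqno(3.5)
$$
For $\bq=\bw$ and for $\bq=\bh-\bw$ we have $|\bq|+\eps|\D\bq|\le C(|\bh|+\eps|\D\bh|)$ and $|\bq|\le|\bh|$ in $\R^d$.
For these two functions, (2.3) and (3.4) yield
$$
\|T\bq\|_\O\le C\delta^2,\qquad \|\D T\bq\|_B\le C(\delta+\eps).
\eqno(3.6)
$$

\smallskip\noindent\textbf{3.2. The residual.}
Let $\be=\bu+T\bw-\bU\in V$.

\smallskip\noindent\textbf{Lemma 3.2.} \textit{For all $\bet\in V$,}
$$
|[\be,\bet]|\le C\eps\|\bet\|_\mu+C\delta\|\D\bet\|_B .
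\eqno(3.7)
$$

\smallskip\noindent\textbf{Proof.}
We have $[\bU,\bet]=(\bF,\bet)_\O=(g^0\bh,b(\D)\bet)_\O+\mu^2(\bu,\bet)_\O$.
Together with (2.4), this gives $[\be,\bet]=J_1+J_2+J_3$, where
$$
\begin{aligned}
J_1&=\mu^2(T\bw,\bet)_\O+\bigl((g^\eps-g^0)(\bh-S_\eps\bh),\,b(\D)\bet\bigr)_\O,
\cr
J_2&=\Bigl((g^\eps-g^0)S_\eps(\bh-\bw)+\eps\sum_l g^\eps b_l\Lambda^\eps S_\eps D_l\bw,\ b(\D)\bet\Bigr)_\O,
\cr
J_3&=(f^\eps S_\eps\bw,\,b(\D)\bet)_\O .
\end{aligned}
$$
By (3.6), $\mu^2\|T\bw\|_\O\le C\eps\mu$. So Lemma 2.1($3^\circ$), (3.3), and (3.4) give $|J_1|\le C\eps\|\bet\|_\mu$.

Since $b(\D)^*f^\eps=0$, and $S_\eps\bw$ is Lipschitz with compact support in $\O$,
we can integrate by parts in $J_3$ without a boundary term:
$$
J_3=\sum_l\,(b_l^*f^\eps S_\eps D_l\bw,\,\bet)_\O .
$$
The matrices $b_l^*f$ have zero mean, so Lemma 2.1($2^\circ$) applies to $J_3$.
To $J_2$ we apply Lemma 2.1($1^\circ$), with $\phi=g-g^0$ and $\phi=gb_l\Lambda$.
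The function $M(\D\bet)$ vanishes outside $\O^+$. Using (3.5) and then (2.1), we obtain
$$
\begin{aligned}
|J_2|+|J_3|&\le C\int_{\O^+}\bigl(|\bh-\bw|+\eps|\D\bw|\bigr)\,M(\D\bet)\,d\by
\cr
&\le C\eps\|\D\bh\|_{\R^d}\|\D\bet\|_\O+C\|\bh\|_{\Sigma_3}\|\D\bet\|_B .
\end{aligned}
$$
Now (3.7) follows from (3.3) and (3.4). $\bullet$

\smallskip\noindent\textbf{3.3. Proof of (3.1).}
Take $\bet=\be$ in (3.7). This gives
$$
\|\be\|_\mu\le C(\delta+\eps).
\eqno(3.8)
$$
We have $\bu+T\bh-\bU=\be+T(\bh-\bw)$, and $T(\bh-\bw)$ vanishes in $\O\setminus B$.
Since $\delta^2\le\eps$, estimate (3.1) follows from (3.8) and (3.6). $\bullet$

\smallskip\noindent\textbf{3.4. Proof of (3.2).}
Since $\bU=\bu+T\bw-\be$, relations (3.4), (3.6), and (3.8) give $\|\D\bU\|_B\le C(\delta+\eps)$.
By (3.3), also $\|\D\bU\|_B\le C\mu^{-1}$. As $\min\{\eps,\mu^{-1}\}\le\delta$, we conclude that
$\|\D\bU\|_B\le C\delta$. Now take $\bet=\bU$ in (3.7):
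$$
|(\be,\bF)_\O|=|[\be,\bU]|\le C\eps\mu^{-1}+C\delta^2\le C\delta^2 .
$$
By (3.6), it follows that $|(\bU-\bu,\bF)_\O|\le C\delta^2$ for every $\bF$ of norm one.
The operator $(\A_\eps+\mu^2I)^{-1}-(\A^0+\mu^2I)^{-1}$ is bounded and selfadjoint,
so its norm is the supremum of these numbers. This proves (3.2). $\bullet$

\section*{\S 4. Complex values of the spectral parameter}

\noindent\textbf{4.1. Proof of Theorem 1.1.}
Put $\mu=|\zeta|^{1/2}$ and $\varkappa=3c(\varphi)$.
For $x\ge0$ we have $x+\mu^2\le|x-\zeta|+2\mu^2\le\varkappa|x-\zeta|$. By the spectral theorem,
$$
\|(\A+\mu^2I)(\A-\zeta I)^{-1}\|_{L_2\to L_2}\le\varkappa
\quad\text{for }\A=\A_\eps\text{ and }\A=\A^0 .
\eqno(4.1)
$$
Let $\bG=(\A^0+\mu^2I)\bu_0=\bF+(\zeta+\mu^2)\bu_0$, so that $\|\bG\|_\O\le\varkappa\|\bF\|_\O$.
Apply Proposition 3.1 with $\bG$ in place of $\bF$. Then $\bu=\bu_0$, $T\bh=\eps K(\eps;\zeta)\bF$ in $\O$,
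and $\bU=(\A_\eps+\mu^2I)^{-1}\bG$ satisfies
$$
\|\bU-\bu_0\|_\O\le C\varkappa\eps\mu^{-1}\|\bF\|_\O,\qquad
\|\bU-\bu_0-T\bh\|_{H^1(\O)}\le C\varkappa(\delta+\eps)\|\bF\|_\O .
\eqno(4.2)
$$
It remains to compare $\bU$ with $\bu_\eps$. We have
$$
(\A_\eps-\zeta I)(\bu_\eps-\bU)=\bF-\bG+(\zeta+\mu^2)\bU=(\zeta+\mu^2)(\bU-\bu_0).
$$
By (4.1) and (4.2), $\|(\A_\eps+\mu^2I)(\bu_\eps-\bU)\|_\O\le C\varkappa^2\eps\mu\|\bF\|_\O$. Hence, by (3.3),
$$
\|\D(\bu_\eps-\bU)\|_\O+\mu\|\bu_\eps-\bU\|_\O\le C\varkappa^2\eps\|\bF\|_\O .
\eqno(4.3)
$$
Since $\delta=|\zeta|^{-1/4}\eps^{1/2}$, estimates (4.2) and (4.3) give (1.6) and (1.7).

Finally, (2.4) shows that in $\O$
$$
g^\eps b(\D)\bu_\eps-\wt g^{\,\eps}S_\eps\bh
=g^\eps b(\D)(\bu_\eps-\bu_0-T\bh)+g^\eps(\bh-S_\eps\bh)+\eps\sum_l g^\eps b_l\Lambda^\eps S_\eps D_l\bh .
$$
The first term on the right is bounded by (1.7). By Lemma 2.1 and (3.4), the norms of the other two are at most
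$C\eps\|\D\bh\|_{\R^d}\le C\varkappa\eps\|\bF\|_\O$. This proves (1.8). $\bullet$

\smallskip\noindent\textbf{4.2. Other regular points.}
In Subsection 4.1 we used only (4.1) and the inequalities $\mu\ge1$, $|\zeta|\le\mu^2$, $\varkappa\ge1$.
Let $\zeta$ be any point at a distance $\tau>0$ from the union of the spectra of $\A_\eps$ and $\A^0$.
Then these conditions hold with $\mu^2=\max\{1,|\zeta|\}$ and $\varkappa=1+2\mu^2/\tau$.
So (1.6)--(1.8) remain true with $\varkappa$ in place of $c(\varphi)$ and $\mu^2$ in place of $|\zeta|$.
In particular, let both spectra lie in $[c_*,\infty)$, $c_*\ge0$, and let $\zeta-c_*=|\zeta-c_*|e^{i\psi}\notin\R_+$. Then
$$
\varkappa\le5(1+c_*)\,c(\psi)\max\{1,|\zeta-c_*|^{-1}\},
$$
and for $\eps\le1$ we recover the estimates of Theorems 8.1 and 13.1 in [Su3] as well.

\end{document}
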